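\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\setlist{wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\med}{\operatorname{med}}

\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}

\title[Regularity of Topological Algebras]{Sifted Colimits, Regularity and Topological Algebras}
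\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the varieties in which every $T_0$ topological algebra is regular.
They are the varieties in which open subalgebras are closed, and they are defined by an explicit Maltsev condition.
This condition is incomparable with congruence permutability, and no strong Maltsev condition is equivalent to it.

We also find the Maltsev conditions for the $j$-step Hausdorff properties, which Kearnes and Sequeira described partially.
Both results use sifted colimits of spaces that are preserved by finite powers.
\end{abstract}

\keywords{Sifted colimit, topological algebra, regular space, Maltsev condition}

\maketitle

\section{Introduction}

A topological group that is $T_0$ is regular, whereas a topological lattice can be the Sierpi\'nski space.
The question which identities force which separation axioms goes back to Taylor~\cite{T}, Gumm~\cite{Gu} and Coleman~\cite{C1,C2}.
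A variety is said to \emph{satisfy $P \Rightarrow Q$} if all its topological algebras with property $P$ have property $Q$.
For $T_0 \Rightarrow T_3$, sufficient conditions are known~\cite{BC1,BC2}, and so is a characterization within a special class of varieties~\cite{B}.
To our knowledge the general problem has remained open.

We solve it in Theorem~\ref{T:regular}.
A variety satisfies $T_0 \Rightarrow T_3$ iff it satisfies $T_2 \Rightarrow T_3$, iff open subalgebras of its topological algebras are closed, iff for some $N$ it has terms $s_{ik}$, $t_{ik}$ ($1 \leq i,k \leq N$) and $t$ with
\begin{equation}
\label{E:CN}
\tag{$\mathrm{C}_N$}
\begin{aligned}
s_{ik}(x,y,v_1,\dots,v_{k-1},y) &\approx t_{ik}\bigl(x,v_1,\dots,v_N,(s_{lm})_{l<i,\,m \leq N}\bigr),\\
y &\approx t\bigl(x,v_1,\dots,v_N,(s_{lm})_{l,m \leq N}\bigr).
\end{aligned}
\end{equation}
On the right-hand sides $s_{lm}$ abbreviates $s_{lm}(x,y,v_1,\dots,v_m)$.
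These varieties need not resemble groups: for every $n$, one of them is generated by a finite algebra and fails to be congruence $n$-permutable (Example~\ref{E:chain}).

The main task in such a characterization is to build a badly separated topological algebra from the mere absence of certain terms.
For this we take over the central idea of Ad\'amek, Dost\'al and Velebil~\cite{ADV}.
They work with complete posets, where sifted colimits commute with finite products.
Continuous operations therefore pass to such colimits, and algebras can be assembled from finite powers of their generators.
The category $\Top$ of topological spaces is not cartesian closed, and the commutation fails there in general.
It survives, however, for one kind of filtered colimit and one kind of reflexive coequalizer (Section~\ref{S:sifted}).
The filtered colimits yield our theorem on regularity.

The coequalizers settle a second problem.
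Between $T_1$ and $T_2$ lie the $j$-step Hausdorff properties $H_j$, where $H_1 = T_2$.
Kearnes and Sequeira~\cite{KS} proved that $T_0 \Rightarrow H_j$ is definable by a Maltsev condition, and characterized that condition partially.
We show that a variety satisfies $T_0 \Rightarrow H_j$ iff it is $n$-permutable for some $n$ and the $j$-th derivative of its idempotent reduct is trivial (Theorem~\ref{T:Hj}).

\subsection*{Related Work}
The results and ideas closest to ours are the following.
\begin{enumerate}

\item Taylor~\cite{T} proved $T_0 \Rightarrow T_2$ for congruence permutable varieties.
Gumm~\cite{Gu} proved $T_0 \Rightarrow T_1$ for $n$-permutable ones, and Coleman~\cite{C2} proved the converse of that.

\item Borceux and Clementino~\cite{BC1,BC2} proved that topological algebras in semi-abelian, and more generally protomodular, varieties are regular.
Zangurashvili~\cite{Z} obtained complete regularity under a cancellation hypothesis.
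All these varieties are permutable.
Bentz~\cite{B} characterized $T_3$ separation for a special class of varieties.
Our condition is a weakening of Geiger's coherence~\cite{Ge}, see Remark~\ref{R:coherent}.

\item The properties $H_j$ are due to Coleman~\cite{C1}.
In~\cite{KS} it is proved that $T_0 \Rightarrow H_j$ holds in all $(2j+1)$-permutable varieties but not in all $(2j+2)$-permutable ones, and that $T_0 \Rightarrow T_2$ holds in congruence modular $n$-permutable varieties.
The use of ultraproducts in our Appendix is also from that paper.

\item The derivative of an idempotent theory was introduced by Dent, Kearnes and Szendrei~\cite{DKS}.
They showed that the first derivative is trivial exactly in the congruence modular case.
Thus for $j=1$ our Theorem~\ref{T:suff} is the last-mentioned result of~\cite{KS}.
Our concern is with $j \geq 2$, although the arguments are uniform in $j$.

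\item Two classical devices appear below.
The colimit in Proposition~\ref{P:restricted} is a restricted product, as in the construction of adeles.
The proof of Proposition~\ref{P:quot} adapts Milnor's argument for products of countable CW-complexes~\cite{M}.

\end{enumerate}

\section{Topological Algebras}

This section fixes terminology and recalls what we need about $n$-permutability.

\begin{assumption}
Throughout, $\V$ is a variety of a finitary signature $\Sigma$, and $F_\V X$ is its free algebra on a set $X$.
A \emph{topological algebra} is an algebra with a topology making all operations $A^n \to A$ continuous for the product topology.

No separation axiom is assumed unless stated.
In particular, compact spaces need not be Hausdorff.
A space is \emph{locally compact} if each point has a base of compact neighbourhoods, and \emph{regular} if each point has a base of closed neighbourhoods.
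By $T_3$ we mean regular and $T_0$.
\end{assumption}

\begin{theorem}[\cite{HM}]
\label{T:HM}
A variety is congruence $n$-permutable, $n \geq 2$, iff it has ternary terms $p_1,\dots,p_{n-1}$ with
\[
x \approx p_1(x,y,y), \quad p_i(x,x,y) \approx p_{i+1}(x,y,y), \quad p_{n-1}(x,x,y) \approx y,
\]
where $1 \leq i < n-1$.
\end{theorem}

\begin{remark}
\label{R:HM}
We compose relations from left to right, write $R^m$ for the $m$-fold composite, and $\id$ for the diagonal.
A reflexive relation $R$ preserved by the terms $p_i$ fulfils
\[
R^{-1} \subseteq R^{n-1} \quad \text{and} \quad R^n \subseteq R^{n-1}.
\]
Indeed, if $a \mathrel{R} b$, the pairs $p_i(a,a,b) \mathrel{R} p_i(a,b,b)$ form a path from $b$ to $a$.
And if $a_0 \mathrel{R} \dots \mathrel{R} a_n$, the pairs $p_i(a_{i-1},a_i,a_i) \mathrel{R} p_i(a_i,a_i,a_{i+1})$ form a path from $a_0$ to $a_n$.
\end{remark}

\begin{definition}[\cite{C1,KS}]
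\label{D:Hj}
For a reflexive relation $R$ on a space $A$ let $DR$ consist of all pairs $(a,b)$ such that for all open sets $U \ni a$ and $V \ni b$ there is $w \in U \cap V$ with $a \mathrel{R} w$.
Put
\[
\Delta_0 = A \times A \quad \text{and} \quad \Delta_{k+1} = D\Delta_k.
\]
The space is \emph{$j$-step Hausdorff}, or $H_j$, if $\Delta_j = \id$.
\end{definition}

By induction on $k$, continuous maps preserve the relations $\Delta_k$.
Hence a space with a continuous injection into an $H_j$ space is $H_j$.

\section{Sifted Colimits of Spaces}
\label{S:sifted}

The basic sifted colimits are filtered colimits and reflexive coequalizers.
We single out a class of each kind that is preserved by finite powers in $\Top$.
Then we conclude, as in~\cite{ADV}, that continuous operations pass to these colimits.

\begin{proposition}
\label{P:chain}
Let $X_0 \subseteq X_1 \subseteq \cdots$ be spaces, each an open subspace of the next, and let $X$ be their colimit.
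Then $X^n$ is the colimit of the spaces $X_k^n$ for every $n \in \Nat$.
\end{proposition}

\begin{proof}
An open subset of $X_k$ is open in all later spaces, hence in $X$.
So $X_k$ is an open subspace of $X$, and the spaces $X_k^n$ form an open cover of $X^n$.
\end{proof}

A quotient map is the coequalizer of its kernel pair, which is reflexive.
The $n$-th power preserves this coequalizer iff the $n$-th power of the map is again a quotient map.
In the next proposition it matters that the quotient is not required to be Hausdorff or locally compact.

\begin{proposition}
\label{P:quot}
If $X$ is countable and locally compact, and $q \colon X \to Q$ is a quotient map, then so is $q^n \colon X^n \to Q^n$ for every $n \in \Nat$.
\end{proposition}

\begin{proof}
Let $W \subseteq Q^n$ have an open preimage $W' \subseteq X^n$, and let $(x_1,\dots,x_n) \in W'$.
Write $X = \{e_0,e_1,\dots\}$.
We construct compact sets $K_i^m \subseteq X$ with $K_1^m \times \dots \times K_n^m \subseteq W'$, starting from $K_i^0 = \{x_i\}$.
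Given these for $m$, the sets
\[
L_i^m = K_i^m \cup \{ e_l \mid l \leq m \text{ and } q(e_l) \in q[K_i^m] \}
\]
are compact.
Their product lies in $W'$ because $q[L_i^m] = q[K_i^m]$.
By the generalized tube lemma, which needs no separation axiom, there are open sets $U_i \supseteq L_i^m$ whose product lies in $W'$.
Local compactness gives compact sets $K_i^{m+1} \subseteq U_i$ containing $L_i^m$ in their interiors.

The increasing unions $O_i = \bigcup_m K_i^m$ are open, and their product lies in $W'$.
If $q(e_l) \in q[O_i]$, then $e_l \in L_i^m$ for large $m$.
Thus $O_i = q^{-1}q[O_i]$, and $q[O_i]$ is open.
The product of the sets $q[O_i]$ is a neighbourhood of $q^n(x_1,\dots,x_n)$ inside $W$.
\end{proof}

\begin{theorem}
\label{T:create}
The following are topological algebras:
\begin{enumerate}
\item the union, with the colimit topology, of an $\omega$-chain of topological algebras each of which is an open subalgebra of the next;
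\item the quotient, with the quotient topology, of a countable locally compact topological algebra by any congruence.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the resulting algebra $A$.
By the two propositions, $A^n$ is the colimit of the $n$-th powers of the given diagram.
The colimit maps into $A$ are continuous homomorphisms.
So an $n$-ary operation of $A$ has continuous composites with their $n$-th powers, and is therefore continuous.
\end{proof}

We shall use (2) through the following criterion.

\begin{corollary}
\label{C:test}
Let $\Sigma$ be countable, and let $Y$ be a countable locally compact space.
Suppose that a function $\varphi$ from $F_\V Y$ to a set fulfils the following:
\begin{enumerate}[label=(\alph*)]
\item $\varphi$ takes distinct values at distinct points of $Y$;
\item for each $n$-ary term $t$ the map $\bar z \mapsto \varphi(t(\bar z))$ has closed fibres in $Y^n$.
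\end{enumerate}
Then $Y$ has a continuous injection into a $T_1$ topological algebra of $\V$.
\end{corollary}

\begin{proof}
As in~\cite{ADV}, view the algebra $T$ of all $\Sigma$-terms over $Y$ as a coproduct of powers $Y^n$, one for each shape of a term with $n$ occurrences of variables.
Every operation maps a product of summands homeomorphically onto a summand.
So $T$ is a countable locally compact topological algebra.
Regard $\varphi$ as a function on $T$.
Its fibres are closed by~(b).

Put $u \mathrel{\theta} u'$ iff $\varphi(p(u)) = \varphi(p(u'))$ for all unary polynomial operations $p$ of $T$.
This is the largest congruence contained in the kernel of $\varphi$.
It contains the kernel of $T \to F_\V Y$, so $T/\theta \in \V$.
Polynomial operations are continuous, hence each class of $\theta$ is an intersection of closed sets.
Therefore $T/\theta$ is $T_1$, and it is a topological algebra by Theorem~\ref{T:create}.
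The continuous map $Y \to T/\theta$ is injective by~(a).
\end{proof}

\section{Regular Topological Algebras}
\label{S:regular}

We now characterize the varieties satisfying $T_0 \Rightarrow T_3$.
It is convenient to replace the identities~\eqref{E:CN} by rules that generate them.
Think of $y$ as a point in the closure of a small open neighbourhood of $x$, and of $v_1,v_2,\dots$ as points of that neighbourhood which approach $y$ very fast.

\begin{definition}
\label{D:reach}
The \emph{reachable} terms form the least set of terms in the variables $x,y,v_1,v_2,\dots$ that is closed under equality in $\V$ and under the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item The variables $x,v_1,v_2,\dots$ are reachable.
\item If $s_1,\dots,s_n$ are reachable and $\sigma \in \Sigma$ has arity $n \geq 0$, then $\sigma(s_1,\dots,s_n)$ is reachable.
\item A term $s(x,y,v_1,\dots,v_k)$, $k \geq 1$, is reachable whenever $s(x,y,v_1,\dots,v_{k-1},y)$ is.
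\end{enumerate}
In (R3) no variable $v_l$ with $l > k$ may occur in $s$.
\end{definition}

\begin{lemma}
\label{L:CN}
The variable $y$ is reachable iff $\V$ has terms satisfying~\eqref{E:CN} for some $N$.
\end{lemma}

\begin{proof}
Given~\eqref{E:CN}, all terms $s_{ik}$ are reachable by induction on $i$, and then so is $y$.

Conversely, write a derivation of $y$ as a finite sequence of terms.
Let $N \geq 1$ bound the number of applications of (R3) and all indices of variables involved.
If the $i$-th application has index $k$, let $s_{ik}$ be its conclusion.
Let all the remaining $s_{ik}$ be $x$.
Every term preceding the $i$-th application is equal in $\V$ to a term in $x,v_1,\dots,v_N$ and the $s_{lm}$ with $l<i$.
This provides the terms $t_{ik}$, and $t$ is obtained in the same way.
\end{proof}

Padding with the term $x$ also shows that $(\mathrm{C}_N)$ implies $(\mathrm{C}_{N+1})$.
So the existence of $N$ with~\eqref{E:CN} is a Maltsev condition in the usual sense.

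\begin{proposition}
\label{P:sound}
If $y$ is reachable, then every topological algebra $A$ of $\V$ is regular.
\end{proposition}

\begin{proof}
Fix $a \in A$.
\begin{enumerate}

\item Let $W$ be an open neighbourhood of $a$, and let $b \in \overline{W}$.
The intersections of $W$ with the neighbourhoods of $b$ generate a proper filter on $A$.
Write $\forall^* w$ for `for all $w$ in some member of this filter'.
We say that a statement $P(w_1,\dots,w_n)$ holds \emph{$(b,W)$-eventually} if
\[
\forall^* w_1 \, \forall^* w_2 \dots \forall^* w_n \; P(w_1,\dots,w_n).
\]
Such statements are closed under finite conjunctions and under consequence.
As the filter is proper, variables on which $P$ does not depend can be added or removed.
Replacing $W$ by a smaller open neighbourhood of $a$ whose closure contains $b$ enlarges the filter, and so preserves these statements.

Call a term $s(x,y,v_1,\dots,v_n)$ \emph{stable} if for every open $U \ni s(a,\dots,a)$ there is an open $W \ni a$ such that for all $b \in \overline{W}$
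\[
s(a,b,w_1,\dots,w_n) \in U \quad \text{$(b,W)$-eventually.}
\]
By the above, $W$ may be shrunk, the choice of $n$ is immaterial, and stability is invariant under equality in $\V$.

\item Every reachable term is stable.
For the variables in (R1) take $W = U$.

For (R2), let $U$ be an open neighbourhood of the value of $\sigma(s_1,\dots,s_n)$ at $(a,\dots,a)$.
Continuity of $\sigma$ gives open sets $U_i \ni s_i(a,\dots,a)$ with $\sigma[U_1 \times \dots \times U_n] \subseteq U$.
Choose $W_i$ for $s_i$ and $U_i$, and take $W = \bigcap_i W_i$ (which is $A$ if $n=0$).

For (R3), suppose $s' = s(x,y,v_1,\dots,v_{k-1},y)$ is stable.
The terms $s$ and $s'$ agree at $(a,\dots,a)$.
Given $U$, take the set $W$ provided by $s'$, and let $b \in \overline{W}$.
Whenever $s(a,b,w_1,\dots,w_{k-1},b) \in U$, continuity in the last variable yields $s(a,b,w_1,\dots,w_k) \in U$ for all $w_k$ in a neighbourhood of $b$.
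This neighbourhood may depend on $w_1,\dots,w_{k-1}$, because $w_k$ is quantified last.
So $W$ works for $s$.

\item Thus $y$ is stable.
This means that for every open $U \ni a$ there is an open $W \ni a$ with $\overline{W} \subseteq U$. \qedhere

\end{enumerate}
\end{proof}

For the converse we first find an open subalgebra that is not closed.
A filtered colimit then turns it into a failure of regularity.

\begin{proposition}
\label{P:open}
If $y$ is not reachable, then some Hausdorff topological algebra of $\V$ has an open subalgebra that is not closed.
\end{proposition}

\begin{proof}
Let $A = F_\V\{x,y,v_1,v_2,\dots\}$.
For $k \geq 0$ let $\rho_k$ be the endomorphism sending $v_l$ to $y$ for $l>k$ and fixing the other generators.
Then $\rho_k \rho_{k+1} = \rho_k$, so the kernels of the $\rho_k$ form a descending sequence of congruences.
Their classes are a base of a topology in which all operations are continuous.
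Every element is fixed by $\rho_k$ for all large $k$, hence this topology is Hausdorff.

Let $G$ be the subalgebra of elements represented by reachable terms.
Given $g \in G$, choose $k$ with $\rho_k(g) = g$.
Suppose $\rho_k(s) = g$.
By (R3), $\rho_l(s) \in G$ implies $\rho_{l+1}(s) \in G$.
So $\rho_l(s) \in G$ for all $l \geq k$, and thus $s \in G$.
This proves that $G$ is open.
The sequence $v_1,v_2,\dots$ lies in $G$ and converges to $y \notin G$.
\end{proof}

\begin{proposition}
\label{P:restricted}
Suppose a topological algebra $A$ of $\V$ has an open subalgebra $G$ that is not closed.
Then $\V$ has a topological algebra $P$ that is not regular.
If $A$ is Hausdorff, so is $P$.
\end{proposition}

\begin{proof}
Give the subalgebra
\[
P_k = \{ (c_i) \in A^{\Nat} \mid c_i \in G \text{ for all } i \geq k \}
\]
the product topology.
Since $G$ is open, $P_k$ is an open subalgebra of $P_{k+1}$.
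By Theorem~\ref{T:create} the colimit $P = \bigcup_k P_k$ is a topological algebra.
Its inclusion into $A^{\Nat}$ is a continuous homomorphism.
So $P \in \V$, and $P$ is Hausdorff whenever $A$ is.

Choose $b \in \overline{G} \setminus G$ and $a \in G$.
The set $P_0 = G^{\Nat}$ is an open neighbourhood of $(a,a,\dots)$ in $P$.
Let $W$ be any neighbourhood of that point.
Denote by $e_k \colon A \to P$ the map placing its argument in coordinate $k$ and $a$ in all other coordinates.
It is continuous, being continuous into $P_{k+1}$.
Since $P_0$ has the product topology, $e_k[G] \subseteq W$ for large $k$.
Then $e_k(b)$ lies in $\overline{W}$ but not in $P_0$.
Thus $P_0$ contains no closed neighbourhood of $(a,a,\dots)$.
\end{proof}

\begin{theorem}
\label{T:regular}
For every variety $\V$ the following conditions are equivalent:
\begin{enumerate}
\item All topological algebras of $\V$ are regular.
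\item $\V$ satisfies $T_0 \Rightarrow T_3$.
\item $\V$ satisfies $T_2 \Rightarrow T_3$.
\item In all topological algebras of $\V$ open subalgebras are closed.
\item $\V$ has terms satisfying~\eqref{E:CN} for some $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1)$\Rightarrow$(2)$\Rightarrow$(3), and (1)$\Rightarrow$(4) by Proposition~\ref{P:restricted}.
By Lemma~\ref{L:CN}, condition (5) says that $y$ is reachable.
So (5)$\Rightarrow$(1) is Proposition~\ref{P:sound}.
If (5) fails, then (4) fails by Proposition~\ref{P:open}, and (3) fails by that proposition combined with Proposition~\ref{P:restricted}.
\end{proof}

\begin{remark}
\label{R:coherent}
The conditions can also be stated without terms or topology:
\begin{quote}
Let $\theta_0 \supseteq \theta_1 \supseteq \cdots$ be congruences of $A \in \V$, and let $G$ be a subalgebra that contains, with each element $g$, some class $g/\theta_k$.
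Then $G$ contains every element $b$ all of whose classes $b/\theta_k$ meet $G$.
\end{quote}
Indeed, this is (4) for the topologies given by such sequences, and Proposition~\ref{P:open} uses a topology of this kind.
Geiger~\cite{Ge} calls a variety \emph{coherent} if a subalgebra containing one class of a congruence is always a union of classes.
Coherent varieties clearly have the displayed property.
\end{remark}

\begin{examples}
\leavevmode
\begin{enumerate}

\item Groups satisfy $(\mathrm{C}_1)$: for $s = y v_1^{-1} x$ we have $s(x,y,y) \approx x$ and $y \approx s x^{-1} v_1$.

\item By~\cite{BJ}, a protomodular variety has constant terms $e_i$ and terms $\alpha_i$, $\vartheta$ with $\alpha_i(y,y) \approx e_i$ and $\vartheta(\alpha_1(y,v_1),\dots,\alpha_n(y,v_1),v_1) \approx y$.
The terms $\alpha_i(y,v_1)$ are reachable by (R3), hence so is $y$.
This recovers the regularity theorem of~\cite{BC2}.

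\item Write $\med$ for the median of three elements of a chain.
On the real line the continuous operation $p(a,b,c) = \med(a,a-b+c,c)$ fulfils $p(a,b,b) = a$ and $p(a,a,c) = c$.
The interval $(0,1)$ is an open subalgebra that is not closed.
So permutability does not imply $T_2 \Rightarrow T_3$ (compare~\cite{C1,B}).

\end{enumerate}
\end{examples}

Permutability is not necessary either, and neither is $n$-permutability for any fixed $n$.

\begin{example}
\label{E:chain}
Let $n \geq 2$ and $A = \{0,\dots,n\}$.
For $i \leq j$ in $A$ put $c_{ij}(a) = \med(i,a,j)$.
Equip $A$ with all constants, with $\med$, and for $i<j$ with the binary operations given by
\begin{gather*}
f_{ij}(a,b) = g_{ij}(a,b) = c_{ij}(a) \quad \text{for } a \neq b,\\
f_{ij}(a,a) = c_{i,j-1}(a), \qquad g_{ij}(a,a) = c_{i+1,j}(a).
\end{gather*}
The variety generated by $A$ satisfies $T_0 \Rightarrow T_3$, and it is not $n$-permutable.

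For the first claim we use the identity
\[
c_{ij}(y) \approx \med\bigl(c_{ij}(v_1),\, f_{ij}(y,v_1),\, g_{ij}(y,v_1)\bigr).
\]
It holds in $A$: for $y \neq v_1$ the last two arguments equal $c_{ij}(y)$, and for $y = v_1$ the first argument and at least one other do.
We show by induction on $j-i$ that $c_{ij}(y)$ is reachable.
For $i=j$ it is a constant.
For $i<j$ the terms $f_{ij}(y,v_1)$ and $g_{ij}(y,v_1)$ are reachable by (R3) and the induction hypothesis, so the identity applies.
In particular $y \approx c_{0n}(y)$ is reachable.

For the second claim let $a \mathrel{R} b$ mean $|a-b| \leq 1$.
Constants and $\med$ preserve $R$, hence so does $c_{ij}$.
The operation $f_{ij}$ arises from $(a,b) \mapsto c_{ij}(a)$ by lowering some of the maximal values $j$ to $j-1$.
Values related to $j$ lie in $\{j-1,j\}$, so $f_{ij}$ preserves $R$ too.
Dually, so does $g_{ij}$.
The pair $(0,n)$ lies in $R^n$ and not in $R^{n-1}$, so Remark~\ref{R:HM} applies.
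\end{example}

\begin{corollary}
No strong Maltsev condition is equivalent to $T_0 \Rightarrow T_3$.
\end{corollary}

\begin{proof}
The variety presented by such a condition would satisfy $T_0 \Rightarrow T_3$, and hence $T_1 \Rightarrow T_2$.
By Proposition~\ref{P:order} below it would be $n$-permutable for some $n$.
Then every variety satisfying the condition would be $n$-permutable, contrary to Example~\ref{E:chain}.
\end{proof}

\begin{openproblem}
\leavevmode
\begin{enumerate}
\item Which varieties have only completely regular topological algebras?
\item Is it decidable whether a finite algebra of finite signature satisfies~\eqref{E:CN} for some $N$?
\end{enumerate}
\end{openproblem}

\section{Derivatives of a Variety}
\label{S:derivative}

The rest of the paper concerns the properties $H_j$.
Here we recall derivatives, and express their triviality by finitely many identities.

A term $t$ is \emph{idempotent} if $\V$ satisfies $t(x,\dots,x) \approx x$.
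The \emph{idempotent reduct} $\V_0$ is the variety whose operation symbols are the idempotent terms, and whose axioms are all identities between them valid in $\V$.
Its free algebra on $X$ consists of the elements of $F_\V X$ represented by idempotent terms.

\begin{definition}[\cite{DKS}]
\label{D:der}
The \emph{derivatives} $\V_1 \supseteq \V_2 \supseteq \cdots$ of $\V_0$ are defined as follows.
The subvariety $\V_{k+1}$ of $\V_k$ is given by the identities
\[
r(\bar u,\bar v) \approx r(\bar u,\bar w)
\]
for all idempotent terms $r(\bar u,\bar v)$ such that $\V_k$ satisfies $r(\bar x,\bar y) \approx x$.
Here $\bar u,\bar v,\bar w$ are disjoint tuples of distinct variables, $\bar x = (x,\dots,x)$ and $\bar y = (y,\dots,y)$.
\end{definition}

\begin{example}
\label{E:perm}
Suppose $\V_k$ has terms $p_1,\dots,p_{2m}$ as in Theorem~\ref{T:HM}.
In $\V_{k+1}$ the term $p_1$ is the first projection and $p_{2m}$ is the last one.
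So $p_2,\dots,p_{2m-1}$ are such terms for $\V_{k+1}$ if $m>1$, and $\V_{k+1}$ is trivial if $m=1$.
Hence $\V_j$ is trivial for every $(2j+1)$-permutable variety.
\end{example}

\begin{definition}
Let $E = F_{\V_0}\{x,y\}$.
For $f \in E$, an \emph{$f$-link} is a pair
\[
\bigl(r(x,y,x,y),\, r(x,y,y,y)\bigr) \in E \times E,
\]
where $r$ is an idempotent term with $r(x,x,y,y) = f$ in $E$.
Given $S \subseteq E$, an element is \emph{$S$-linked} if it is connected to $x$ by a finite zig-zag of $f$-links with $f \in S$.
\end{definition}

\begin{lemma}
\label{L:link}
Let $I_k$ be the set of all $f \in E$ such that $\V_k$ satisfies $f \approx x$.
Then $I_0 = \{x\}$, and $I_{k+1}$ is the set of $I_k$-linked elements.
\end{lemma}

\begin{proof}
The statement about $I_0$ is clear.
Let $L$ be the set of all $f$-links with $f \in I_k$.
Each pair in $L$ is an identity of $\V_{k+1}$, so $I_k$-linked elements lie in $I_{k+1}$.

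The relation $L$ is reflexive: take terms $r$ that ignore their last two variables.
It is compatible, since applying an idempotent operation to witnesses $r_1,\dots,r_m$ gives a witness.
So the equivalence $\theta$ it generates is a congruence.
It suffices to show that $E/\theta \in \V_{k+1}$, for then $g \mathrel{\theta} x$ for each $g \in I_{k+1}$.

Within $\V_0$, the variety $\V_{k+1}$ is given by identities $r(\bar u,\bar v) \approx r(\bar u,\bar w)$ where $r(\bar x,\bar y) \approx x$ holds in some $\V_i$ with $i \leq k$, and hence in $\V_k$.
Let $\bar s$ and $\bar t$ be tuples in $E$.
The term
\[
r^*(u_1,u_2,u_3,u_4) = r\bigl(\bar s(u_1,u_2),\, \bar t(u_3,u_4)\bigr)
\]
shows that $(r(\bar s,\bar t), r(\bar s,\bar y)) \in L$.
So the class of $r(\bar s,\bar t)$ does not depend on $\bar t$.
\end{proof}

\begin{corollary}
\label{C:sets}
For $j \geq 1$ the variety $\V_j$ is trivial iff there are nonempty finite sets
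\[
S_0 = \{x\},\; S_1,\; \dots,\; S_j = \{y\}
\]
in $E$ such that each member of $S_{k+1}$ is $S_k$-linked ($k<j$).
\end{corollary}

Indeed, such sets fulfil $S_k \subseteq I_k$, so $y \in I_j$.
Conversely, if $y \in I_j$, choose $S_k \subseteq I_k$ by downward recursion, using that each zig-zag is finite.

\section{From Derivatives to Separation}
\label{S:suff}

We prove that an $n$-permutable variety with $\V_j$ trivial satisfies $T_0 \Rightarrow H_j$.
The relations $\Delta_k$ need not be transitive, while zig-zags of links lead to their composites.
We therefore replace $\Delta_k$ by a class $\C_k$ of relations closed under composition.
The terms $p_i$ will show that these classes eventually become trivial, and the sets $S_k$ will show that they are constant from $k=j$ on.

\begin{assumption}
In this section $\V$ is $n$-permutable, with terms $p_i$ as in Theorem~\ref{T:HM}, and $A$ is a $T_0$ topological algebra of $\V$.
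\end{assumption}

A relation on $A$ is \emph{admissible} if it is reflexive and preserved by all idempotent term operations.
Admissible relations are closed under composites, converses and intersections.

\begin{lemma}
\label{L:D}
If $R$ is admissible, so is $DR$.
Moreover, $D(\id) = \id$.
\end{lemma}

\begin{proof}
Reflexivity is clear.
Let $(a_i,b_i) \in DR$, let $t$ be idempotent, and let $U \ni t(\bar a)$ and $V \ni t(\bar b)$ be open.
Choose open sets $U_i \ni a_i$ and $V_i \ni b_i$ whose products $t$ maps into $U$ and $V$, respectively.
Choose $w_i \in U_i \cap V_i$ with $a_i \mathrel{R} w_i$.
Then $t(\bar w) \in U \cap V$ and $t(\bar a) \mathrel{R} t(\bar w)$.

The relation $D(\id)$ consists of the pairs $(a,b)$ with $b \in \overline{\{a\}}$.
It is a partial order since $A$ is $T_0$, and it is symmetric by Remark~\ref{R:HM}.
\end{proof}

\begin{definition}
An \emph{ideal} is a set of admissible relations that contains $\id$ and is closed under composites and admissible subrelations.
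By Remark~\ref{R:HM} it is closed under converses as well.

Let $\C_0$ be the ideal of all admissible relations, and $\C_{k+1}$ the least ideal containing $DR$ for all $R \in \C_k$.
\end{definition}

By induction, $\C_{k+1} \subseteq \C_k$ and $\Delta_k \in \C_k$.

\begin{definition}
For $f \in E$ and an admissible relation $R$ put
\[
f[R] = \{ (a,f(a,b)) \mid a \mathrel{R} b \}.
\]
Let $S \subseteq E$ be finite and nonempty, and let $\C$ be an ideal.
We say that $R$ has \emph{$S$-rank} at most $0$ \emph{over} $\C$ if $R \in \C$.
It has $S$-rank at most $d+1$ over $\C$ if for every $f \in S$ there is an admissible relation $R_f \supseteq f[R]$ of $S$-rank at most $d$ over $\C$.
\end{definition}

\begin{remark}
\label{R:rank}
We have $f[R] \subseteq R$ because $f(a,a) = a$.
So rank at most $d$ implies rank at most $d+1$.
Admissible subrelations inherit bounds on the rank, hence we can always choose $R_f \subseteq R$.

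Since $x[R] = \id$, every admissible relation has $\{x\}$-rank at most $1$.
Since $y[R] = R$, only the members of $\C$ have finite $\{y\}$-rank over $\C$.
\end{remark}

\begin{lemma}
\label{L:rank}
If $R$ and $Q$ have $S$-ranks at most $d$ and $e$ over $\C$, then $R \circ Q$ has $S$-rank at most $d+e$.
Thus the relations of finite $S$-rank over $\C$ form an ideal.
\end{lemma}

\begin{proof}
We use induction on $d+e$, the case $d=e=0$ being clear.
Let $f \in S$ and $a \mathrel{R} b \mathrel{Q} c$.
If $d>0$, then
\[
a \mathrel{R_f} f(a,b) \mathrel{Q} f(a,c).
\]
So $f[R \circ Q] \subseteq R_f \circ Q$, which has rank at most $d+e-1$.
If $d=0<e$, then
\[
a \mathrel{R} b \mathrel{Q_f} f(b,c) \mathrel{R^{-1}} f(a,c).
\]
So $f[R \circ Q] \subseteq R \circ Q_f \circ R^{-1}$.
Both $R$ and $R^{-1}$ lie in $\C$, hence two applications of the induction hypothesis bound the rank of this relation by $e-1$.
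\end{proof}

\begin{lemma}
\label{L:end}
$\C_{n-1} = \{\id\}$.
\end{lemma}

\begin{proof}
Put $h_0 = x$ and $h_i = p_i(x,x,y)$.
Then $h_i = p_{i+1}(x,y,y)$ for $i<n-1$, and $h_{n-1} = y$.
All ranks in this proof are over the ideal $\{\id\}$.
\begin{enumerate}

\item Let $i<n-1$. If $R$ has $\{h_i\}$-rank at most $d$, then $DR$ has $\{h_{i+1}\}$-rank at most $d$.

For $d=0$ use Lemma~\ref{L:D}.
For $d>0$ choose $R' \supseteq h_i[R]$ of $\{h_i\}$-rank at most $d-1$.
By induction on $d$ it suffices to prove $h_{i+1}[DR] \subseteq DR'$.
Let $(a,b) \in DR$, and let $U \ni a = p_{i+1}(a,a,a)$ and $V \ni h_{i+1}(a,b) = p_{i+1}(a,a,b)$ be open.
There are open sets $U' \ni a$ and $V' \ni b$ such that $p_{i+1}(a,-,-)$ maps $U' \times U'$ into $U$ and $U' \times V'$ into $V$.
Choose $w \in U' \cap V'$ with $a \mathrel{R} w$.
Then $w' = p_{i+1}(a,w,w) = h_i(a,w)$ lies in $U \cap V$, and $a \mathrel{R'} w'$.

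\item All members of $\C_0$ have finite $\{h_0\}$-rank.
By (1) and Lemma~\ref{L:rank}, all members of $\C_i$ have finite $\{h_i\}$-rank, for each $i \leq n-1$.
For $i=n-1$ the claim follows from Remark~\ref{R:rank}. \qedhere

\end{enumerate}
\end{proof}

\begin{lemma}
\label{L:step}
Let $S,S' \subseteq E$ be finite and nonempty, with all members of $S'$ being $S$-linked.
If all members of $\C_k$ have finite $S$-rank over $\C_{k+1}$, then all members of $\C_{k+1}$ have finite $S'$-rank over $\C_{k+2}$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the ideal of relations of finite $S'$-rank over $\C_{k+2}$.
It suffices to show that $T = DR$ lies in $\mathcal{N}$ for every $R \in \C_k$.
We use induction on the $S$-rank $d$ of $R$ over $\C_{k+1}$.
If $d=0$, then $T \in \C_{k+2}$.

Let $d>0$.
For $f \in S$ choose $R_f$ of $S$-rank at most $d-1$ with $f[R] \subseteq R_f \subseteq R$, and put
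\[
Q_f = T^{-1} \circ R_f \circ T.
\]
Since $T \in \C_{k+1}$, the relation $Q_f$ lies in $\C_k$ and has $S$-rank at most $d-1$ by Lemma~\ref{L:rank}.
So $DQ_f \in \mathcal{N}$ by the induction hypothesis.

Let $r$ witness an $f$-link, and let $(a,b) \in T$.
We claim that
\begin{equation}
\label{E:link}
\tag{$*$}
\bigl(r(a,b,a,b),\, r(a,b,b,b)\bigr) \in DQ_f.
\end{equation}
Let $U$ and $V$ be open neighbourhoods of these two points.
Choose open sets $U' \ni a$ and $V' \ni b$ such that $r(a,b,-,-)$ maps $U' \times V'$ into $U$ and $V' \times V'$ into $V$.
Choose $w \in U' \cap V'$ with $a \mathrel{R} w$.
Then $r(a,b,w,w) \in U \cap V$, and
\[
r(a,b,a,b) \mathrel{T^{-1}} a \mathrel{R_f} f(a,w) = r(a,a,w,w) \mathrel{T} r(a,b,w,w).
\]
This proves~\eqref{E:link}.

Given $g \in S'$, fix a zig-zag of links from $x$ to $g$ and evaluate it at pairs $(a,b) \in T$.
By~\eqref{E:link}, $g[T]$ is contained in a finite composite of relations $DQ_f$ and their converses.
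This composite lies in $\mathcal{N}$.
Since $S'$ is finite, $T \in \mathcal{N}$.
\end{proof}

\begin{theorem}
\label{T:suff}
If $\V$ is $n$-permutable and $\V_j$ is trivial ($j \geq 1$), then $\V$ satisfies $T_0 \Rightarrow H_j$.
\end{theorem}

\begin{proof}
Take the sets $S_k$ of Corollary~\ref{C:sets}.
By Remark~\ref{R:rank} and Lemma~\ref{L:step}, for every $k \leq j$ all members of $\C_k$ have finite $S_k$-rank over $\C_{k+1}$.
As $S_j = \{y\}$, we get $\C_j = \C_{j+1}$.
Each ideal determines the next, so $\C_j = \C_k$ for all $k \geq j$.
Lemma~\ref{L:end} now gives $\C_j = \{\id\}$, and therefore $\Delta_j = \id$.
\end{proof}

In view of Example~\ref{E:perm}, this includes the theorem of~\cite{KS} on $(2j+1)$-permutable varieties.

\section{From Separation to Derivatives}
\label{S:nec}

We show that both hypotheses of Theorem~\ref{T:suff} are necessary.
For countable signatures the counterexamples come from Corollary~\ref{C:test}.
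The Appendix removes the restriction on the signature.

\begin{remark}
\label{R:seq}
The spaces $Y$ below are first countable and $T_1$.
To verify (b) in Corollary~\ref{C:test}, take a convergent sequence $\bar z^m \to \bar z$ in $Y^n$ on which $\varphi(t(-))$ is constant.
We must show that it has the same value at $\bar z$.
After passing to a subsequence, each position $l$ is either \emph{fixed}, meaning $z_l^m = z_l$ for all $m$, or \emph{moving}, meaning that the points $z_l^m$ are pairwise distinct.
For large $m$, no entry of $\bar z^m$ in a moving position occurs in $\bar z^0$.
\end{remark}

\begin{proposition}
\label{P:order}
Let $\Sigma$ be countable.
If $\V$ is not $n$-permutable for any $n$, then it has a $T_1$ topological algebra that is not $H_j$ for any $j$.
\end{proposition}

\begin{proof}
The pairs $(p(x,x,y),p(x,y,y))$, with $p$ a ternary term, form a reflexive compatible relation on $F_\V\{x,y\}$.
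Its transitive closure is a compatible preorder with $x \leq y$.
By Theorem~\ref{T:HM} we do not have $y \leq x$.
Identifying equivalent elements, we get an algebra $B \in \V$ with a compatible partial order and elements $a<b$.

Let $Y$ be a countably infinite set with the cofinite topology.
It is locally compact, and $\Delta_k = Y \times Y$ for all $k$.
For $\tau \in F_\V Y$ let $\varphi(\tau) \colon \{a,b\}^Y \to B$ send each valuation to the value of $\tau$ under it.
Condition (a) of Corollary~\ref{C:test} is clear, so it remains to verify~(b).

In the situation of Remark~\ref{R:seq} let $\psi$ be the common value of the $\varphi(t(\bar z^m))$.
It depends only on the coordinates occurring in $\bar z^0$.
Fix a large $m$.
Given $\nu \in \{a,b\}^Y$, let $\nu_a$ and $\nu_b$ result from changing its values at the moving entries of $\bar z^m$ to $a$ and to $b$, respectively.
Since $t$ is monotone on $B$,
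\[
\psi(\nu) = \psi(\nu_a) = t(\nu_a \bar z^m) \leq t(\nu \bar z) \leq t(\nu_b \bar z^m) = \psi(\nu_b) = \psi(\nu).
\]
Hence $\varphi(t(\bar z)) = \psi$.
\end{proof}

\begin{proposition}
\label{P:layers}
Let $\Sigma$ be countable and $j \geq 1$.
If $\V_j$ is nontrivial, then $\V$ has a $T_1$ topological algebra that is not $H_j$.
\end{proposition}

\begin{proof}
\leavevmode
\begin{enumerate}

\item The space.
Let $Y$ be the disjoint union of countably infinite sets $Z_0,\dots,Z_j$.
Call $U \subseteq Y$ open if, whenever $U$ meets $Z_k$, it contains all but finitely many points of $\bigcup_{i<k} Z_i$.
A point $z \in Z_k$ has the neighbourhood base consisting of the sets $\{z\} \cup C$ with $C$ cofinite in $\bigcup_{i<k} Z_i$.
These sets are open and compact.
So $Y$ is first countable and locally compact, and it is $T_1$.

Neighbourhoods of any two points of $\bigcup_{i>k} Z_i$ share a point of $Z_k$.
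By induction on $k$, any two points of $\bigcup_{i \geq k} Z_i$ are therefore related by $\Delta_k$.
Thus $Y$ is not $H_j$, and it suffices to find $\varphi$ as in Corollary~\ref{C:test}.

\item The function.
Let $x$ be a new variable, and put
\[
B_0 = F_\V(Z_0 \cup \{x\}), \qquad B_k = F_{\V_k}(Z_k \cup \{x\}) \quad (1 \leq k \leq j).
\]
Let $\pi_k \colon Y \to B_k$ fix $Z_k$ and send all other points to $x$.
Then $\pi_0$ extends to a homomorphism on $F_\V Y$, and $\pi_k$ for $k \geq 1$ extends to one on $F_{\V_0} Y$.
If $\pi_0(\tau) = x$, then $\tau$ is idempotent, so all $\pi_k(\tau)$ are defined.
Put
\[
\varphi(\tau) = (k,\pi_k(\tau)),
\]
where $k$ is the least index with $\pi_k(\tau) \neq x$, and $k=j$ if there is none.
All $\V_k$ with $k \leq j$ are nontrivial, so $\varphi(z) = (k,z)$ for $z \in Z_k$.
This gives~(a).

\item The fibres.
In the situation of Remark~\ref{R:seq} let $(k,\beta_k)$ be the common value of the $\varphi(t(\bar z^m))$, and put $\beta_i = x$ for $i<k$.
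We must prove $\pi_i(t(\bar z)) = \beta_i$ for all $i \leq k$.
Passing to a subsequence, we may assume that the set $L_h$ of positions $l$ with $z_l^m \in Z_h$ does not depend on $m$.
If $l \in L_h$ is moving, then the limit $z_l$ lies in $Z_{h'}$ for some $h'>h$.

Let $h<k$.
Then $t$ is idempotent and $\pi_h(t(\bar z^0)) = x$.
Identify all generators from $Z_h$ with a single variable $y$.
We see that in $\V_h$ the term $t$ has value $x$ when $y$ is placed in the positions of $L_h$ and $x$ elsewhere.
By Definition~\ref{D:der}, in $\V_{h+1}$ the term $t$ does not depend on the positions in $L_h$.

Now fix $i \leq k$ and a large $m$.
Let $e$ be the endomorphism of $B_i$ that sends $z_l^m$ to $x$ for all moving $l \in L_i$ and fixes the other generators.
It fixes $\beta_i = \pi_i(t(\bar z^0))$.
The tuples $\pi_i(\bar z)$ and $e\pi_i(\bar z^m)$ agree in all positions of $L_i \cup \dots \cup L_j$: both have the entry $z_l$ at a fixed position $l \in L_i$, and the entry $x$ at the others.
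In $B_i$ the term $t$ does not depend on the remaining positions.
Therefore
\[
\pi_i(t(\bar z)) = e\bigl(\pi_i(t(\bar z^m))\bigr) = e(\beta_i) = \beta_i. \qedhere
\]

\end{enumerate}
\end{proof}

\begin{theorem}
\label{T:Hj}
For every variety $\V$ and every $j \geq 1$ the following conditions are equivalent:
\begin{enumerate}
\item $\V$ satisfies $T_0 \Rightarrow H_j$.
\item $\V$ satisfies $T_1 \Rightarrow H_j$.
\item $\V$ is $n$-permutable for some $n$, and $\V_j$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\Rightarrow$(1) is Theorem~\ref{T:suff}, and (1)$\Rightarrow$(2) is clear.
Suppose (3) fails.
For finite $\Gamma \subseteq \Sigma$ let $\W_\Gamma$ be the variety of $\Gamma$-algebras defined by all $\Gamma$-identities of $\V$.
By Theorem~\ref{T:HM} and Corollary~\ref{C:sets}, condition (3) asserts the existence of terms satisfying certain identities.
Such terms for $\W_\Gamma$ would also serve for $\V$, so (3) fails for each $\W_\Gamma$.
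By Propositions~\ref{P:order} and~\ref{P:layers}, each $\W_\Gamma$ has a $T_1$ topological algebra that is not $H_j$.
Lemma~\ref{L:ultra} shows that (2) fails for $\V$.
\end{proof}

\appendix

\section{Uncountable Signatures}

We give the ultraproduct argument used in the last proof.
The method is that of Kearnes and Sequeira~\cite{KS}.

\begin{lemma}
\label{L:ultra}
Suppose that for every finite $\Gamma \subseteq \Sigma$ some $T_1$ topological $\Gamma$-algebra $A_\Gamma$ satisfies all $\Gamma$-identities of $\V$ and is not $H_j$.
Then $\V$ has a $T_1$ topological algebra that is not $H_j$.
\end{lemma}

\begin{proof}
Make $A_\Gamma$ a topological $\Sigma$-algebra by interpreting the symbols outside $\Gamma$ as constant maps.
View it as a two-sorted first-order structure with points, open sets, the membership relation and the operations.
Choose an ultrafilter on the set of finite subsets of $\Sigma$ that contains $\{\Gamma \mid \Gamma \supseteq \Gamma_0\}$ for each finite $\Gamma_0$, and form the ultraproduct $A$.

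A first-order sentence states that the second sort describes a base of a topology.
Continuity of an operation and the axiom $T_1$ are first-order statements about a base.
The open sets in Definition~\ref{D:Hj} may be taken from a base, so by induction each $\Delta_k$ is defined by a first-order formula.
By \L o\'s's theorem, $A$ is a $T_1$ topological algebra with $\Delta_j \neq \id$.
Each identity of $\V$ involves finitely many symbols, so it holds in almost all $A_\Gamma$.
Hence $A \in \V$.
\end{proof}

\end{document}
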